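\documentclass{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Counterion evaporation cascades in one-dimensional Coulomb systems with any number of colloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a line of charged colloids neutralized by $N$ point counterions, and ask which distribution of the ions among the compartments minimizes the free energy. The answer was known for two equal colloids at fixed pressure, where the ions evaporate in symmetric pairs. We solve the isobaric problem for any number of like-charged colloids, with charges of any magnitude. In the canonical ensemble we prove, for arbitrary charges, that no configuration is metastable and that a shrinking gap loses its ions strictly one at a time. For two equal colloids we obtain the whole canonical cascade for every $N$. The left/right symmetry is then broken on every second step, on a set of separations whose total length is asymptotic to $2/N$ in reduced units.
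\end{abstract}

\maketitle

\section{Introduction}\label{I}

The forces between charged colloids, membranes or clay platelets depend on how the surrounding counterions share the available space. Mean field theory treats these ions as a continuous fluid. It misses effects such as like-charge attraction and overcharging, which come from their discreteness and correlations \cite{levin}. Exactly solvable models are therefore valuable. The simplest ones live on a line, where two charges interact through
\begin{equation}
v(x,x')=-qq'|x-x'|\,.
\end{equation}
Their study goes back to Lenard \cite{lenard} and Prager \cite{prager}. The case of counterions confined between two fixed charges was solved by Dean, Horgan, Naji and Podgornik \cite{dean} and by T\'ellez and Trizac \cite{tt}, who showed that the long distance force is governed by the parity of the number $N$ of ions.

Varela, T\'ellez and Trizac \cite{vtt} let the ions also occupy the outer half lines, and asked how many should be found in each region. For two equal colloids at fixed pressure, they found a cascade of transitions at explicit thresholds. At each of them two ions escape, one on each side, except for the last ion when $N$ is odd. They also computed the canonical partition functions, but the canonical optimum was examined by computer, with results shown for $N=4$ and $5$. Later work on the model has dealt with dielectric jumps and permeable colloids \cite{diel} and with relaxation \cite{relax}; see \cite{review} for a review. To our knowledge, the optimal configuration has not been determined in the canonical ensemble for general $N$, nor in either ensemble for unequal colloids or for more than two.

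The present work treats these cases, with the following results.
\begin{enumerate}
\item At any pressure $P>0$, for any chain of like-charged colloids, the optimum is explicit. Each ion remains in a gap that does not depend on $P$, up to a threshold given by Eq.~(\ref{poly}). The cascade of \cite{vtt} is the simplest instance.
\item At fixed positions, for any number of colloids with charges of any sign, a configuration that cannot be improved by moving one ion is optimal. The optimal population of a gap grows with its length, by unit steps only.
\item For two equal colloids there are exactly $N-2\lfloor (N+2)/4\rfloor$ canonical transitions (Table~\ref{tab}). Ions never leave in pairs, and symmetric and asymmetric optima alternate. We bound every transition length, and find the widths of all the asymmetric windows at large $N$.
\end{enumerate}
As in \cite{vtt}, a transition means a change of the most probable configuration of a finite system. The symmetry is said to be broken when no optimal configuration is its own mirror image.

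Our starting point is the convolution form of the partition function used in \cite{lenard,prager,tt,vtt}. We do not evaluate it by residues, because the resulting alternating sums are hard to compare. We use instead the log-concavity of convolutions of exponentials, a classical fact \cite{karlin}, to obtain inequalities between neighboring configurations. These are strict forms of the rhombus inequalities of \cite{kt}, and we exploit them with an exchange argument borrowed from discrete convex analysis \cite{murota}. All the properties needed are proved below.

Section~\ref{II} deals with the isobaric ensemble. Section~\ref{III} is devoted to the canonical one, first for a general chain and then for two colloids.

\section{Isobaric Ensemble}\label{II}

\subsection{Isobaric partition function}

The system has $N\geq1$ counterions of charge $e$ and $K\geq2$ colloids of charges $-eQ_1,\dots,-eQ_K$, kept in this order along the line. We set $S_a=Q_1+\dots+Q_a$ and $S_0=0$. Neutrality requires $S_K=N$, but the $Q_a$ need not be integers. Energies are measured in units of $k_BT$, lengths in units of $k_BT/e^2$ and pressures in units of $e^2$. Let $eE(x)$ be the total charge to the left of $x$. The charge to the right is the opposite, so the potential energy is
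\begin{equation}\label{U}
U=\int_{-\infty}^{\infty}E(x)^2\,dx\,.
\end{equation}

The colloids cut the line into compartments $a=0,\dots,K$. Those with $1\leq a\leq K-1$ are called gaps, and gap $a$ lies between colloids $a$ and $a+1$. A configuration is a list of integers
\begin{equation}
\mathbf k=(k_1,\dots,k_K),\qquad 0\leq k_1\leq\dots\leq k_K\leq N\,,
\end{equation}
where $k_a$ counts the ions to the left of colloid $a$. With $k_0=0$ and $k_{K+1}=N$, compartment $a$ holds $n_a=k_{a+1}-k_a$ ions. We write $\ell=n_0$ and $r=n_K$ for the outer populations.

We order the ions and take the distances between consecutive charges as integration variables. In gap $a$, $E^2$ takes the successive values $(k-S_a)^2$ with $k_a\leq k\leq k_{a+1}$. On the bounded outer segments it takes the values $1,4,\dots,\ell^2$ and $r^2,\dots,4,1$. Let a pressure $P>0$ act on the two extreme colloids, all gap lengths being free. The integrals factorize:
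\begin{equation}\label{ZP}
Z_P(\mathbf k)=\frac{1}{(\ell!\,r!)^2}\prod_{a=1}^{K-1}\ \prod_{k=k_a}^{k_{a+1}}\frac{1}{P+(k-S_a)^2}\,.
\end{equation}
For $K=2$ and $Q_1=Q_2$ this is the expression of \cite{vtt}.

\subsection{Gibbs Free Energy and Optimal Configuration}

We assume here that all $Q_a>0$, and we minimize $G=-\ln Z_P$.

\subsubsection{Reduction to one-ion problems}

Introduce
\begin{equation}
D_b(t)=\ln\frac{P+(t-S_{b-1})^2}{P+(t-1-S_b)^2}\,,\qquad
B(t)=\ln\left(1+\frac{P}{t^2}\right).
\end{equation}
According to (\ref{ZP}), raising $k_b$ from $t-1$ to $t$ changes $G$ by an amount $\delta_b(t)$ that does not depend on the other $k_a$:
\begin{equation}
\delta_1(t)=D_1(t)-B(t),\qquad
\delta_b(t)=D_b(t)\quad(1<b<K),\qquad
\delta_K(t)=D_K(t)+B(N+1-t)\,.
\end{equation}
Label the ions $t=1,\dots,N$ from left to right, and let $a(t)$ be the compartment of ion $t$. Then $t\leq k_b$ if and only if $a(t)<b$. Any configuration is reached from $\mathbf k=\mathbf 0$ by raising $k_K$, then $k_{K-1}$, and so on. Hence
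\begin{equation}\label{Gsum}
G(\mathbf k)=G(\mathbf 0)+\sum_{t=1}^N h_t\big(a(t)\big),\qquad h_t(a)=\sum_{b>a}\delta_b(t)\,.
\end{equation}
The ions are coupled only by the constraint $a(1)\leq\dots\leq a(N)$. We first minimize each $h_t$ separately, and then show that the constraint takes care of itself.

Let $M_b=(S_{b-1}+S_b)/2$, an increasing sequence. Since
\begin{equation}\label{sign}
(t-S_{b-1})^2-(t-1-S_b)^2=2(Q_b+1)\left(t-\tfrac12-M_b\right),
\end{equation}
$D_b(t)$ has the sign of $t-\frac12-M_b$. Among the gaps, $h_t$ is thus smallest exactly when
\begin{equation}\label{home}
M_b\leq t-\tfrac12\quad\text{for }1<b\leq a,\qquad
M_b\geq t-\tfrac12\quad\text{for }a<b<K\,.
\end{equation}
We call such an $a$ a home gap of ion $t$. It is independent of $P$. It is unique, unless $t-\frac12=M_b$ for an inner colloid $b$, in which case the two adjacent gaps are degenerate. The costs of moving ion $t$ from home to the left and to the right half line are
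\begin{equation}\label{H}
H_L(t)=\delta_1(t)+\sum_{b=2}^{K-1}\max\{D_b(t),0\}\,,\qquad
H_R(t)=-\delta_K(t)+\sum_{b=2}^{K-1}\max\{-D_b(t),0\}\,.
\end{equation}
They are exchanged by reversing the chain and replacing $t$ by $N+1-t$.

\subsubsection{Ordering of the ions}

The property we need is that, for real $0<t<t'$,
\begin{equation}\label{mono}
H_L(t')\leq0\quad\Longrightarrow\quad H_L(t)<H_L(t')\,.
\end{equation}
It is enough to show that the left derivative $H_L'$ is positive wherever $H_L\leq 0$. Indeed, if (\ref{mono}) failed, the minimum of $H_L$ over $[t,t']$ would be nonpositive and would be attained at a point of $(t,t']$, where $H_L'\leq0$.

Fix $t$ with $H_L(t)\leq0$. At $t$ and slightly below, $H_L=-B+\sum_{b=1}^aD_b$ with a fixed home gap $a$. If $t-\frac12<M_1$, then $a=1$ and $H_L=\ln t^2-\ln[P+(Q_1+1-t)^2]$. The derivative is positive because $t<Q_1+1$. Otherwise $t-\frac12\geq M_b$ for all $b\leq a$, and
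\begin{equation}
D_b(t)=\int_{J_b}\psi(x)\,dx,\qquad \psi(x)=\frac{2x}{P+x^2},\qquad
J_b=\big[\,|t-1-S_b|,\ t-S_{b-1}\big]\subset[0,t]\,.
\end{equation}
The upper end of $J_1$ is $t$. For $b<a$ the upper end of $J_{b+1}$ lies in $J_b$, because $t-\frac12>S_b$. So if $x$ belongs to one of these intervals, their union covers $[x,t]$, and
\begin{equation}
0\geq H_L(t)\geq-B(t)+\int_x^t\psi=\ln\frac{t^2}{P+x^2}\,.
\end{equation}
In particular $P+t^2\leq2(P+x^2)$. With $\gamma=2t/(P+t^2)$, we deduce that on every $J_b$
\begin{equation}
\psi'(x)=\frac{2(P-x^2)}{(P+x^2)^2}\geq-\frac{x}{P+x^2}\,\psi(x)\geq-\gamma\,\psi(x)\,.
\end{equation}
Since $\psi(z)\leq\psi(|z|)$, it follows that
\begin{equation}
D_b'(t)=\psi(t-S_{b-1})-\psi(t-1-S_b)\geq\int_{J_b}\psi'\geq-\gamma D_b(t)\,.
\end{equation}
Moreover $-B'=\gamma P/t^2>\gamma B$. Adding these inequalities gives $H_L'>-\gamma H_L\geq0$, which proves (\ref{mono}). By reflection, $H_R(t)\leq0$ implies $H_R(t')<H_R(t)$ for $t<t'<N+1$.

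\subsubsection{Optimal ionic configurations}

Let each ion choose a minimizer of its own $h_t$, and take $t<t'$. If $t'$ chooses the left half line, then
\begin{equation}
H_L(t)<H_L(t')\leq\min\{0,H_R(t')\}\leq\min\{0,H_R(t)\}\,,
\end{equation}
so $t$ must choose it too. Likewise, if $t$ goes to the right half line, so does $t'$. If both stay at home, (\ref{home}) gives $a(t)\leq a(t')$. The constraint is therefore always satisfied, and the problem is solved:

\emph{A configuration minimizes $G$ if and only if every ion $t$ is in the left half line, in a home gap, or in the right half line, according to which of $H_L(t)$, $0$, $H_R(t)$ is the smallest. Ties may be resolved freely.}

The dependence on the pressure follows from (\ref{H}). As $P$ grows, $\delta_1$ decreases strictly to $-\infty$, and each $\max\{D_b,0\}$ is nonincreasing. Thus $H_L(t)<0$ exactly when $P>\Pi_L(t)$, where $\Pi_L(t)$ is the only positive root of
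\begin{equation}\label{poly}
\prod_{b=1}^{a}\left[P+(t-1-S_b)^2\right]=t^2\prod_{b=1}^{a-1}\left[P+(t-S_b)^2\right],
\qquad a\text{ a home gap of }t\,,
\end{equation}
or zero if there is no such root. Define $\Pi_R(t)$ by reflection. Ion $t$ is at home below the pressure $\min\{\Pi_L(t),\Pi_R(t)\}$, and outside above it. By (\ref{mono}), the positive values of $\Pi_L(t)$ increase strictly with $t$, and those of $\Pi_R(t)$ decrease strictly. The chain is emptied from its ends, and at most one ion leaves through each end at any given pressure.

The ions that remain do not rearrange. For $1<a<K$, the optimal $k_a$ is an integer nearest to $M_a$, truncated to the range $[\ell,N-r]$. For identical colloids this is an evenly spread pattern, like the ground states of Hubbard \cite{hubbard} and of Pokrovsky and Uimin \cite{pu}. Here it is optimal at every temperature.

When the home gap is $a=1$, and so for every ion if $K=2$, Eq.~(\ref{poly}) gives
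\begin{equation}\label{PiL}
\Pi_L(t)=\max\{0,\ (Q_1+1)(2t-1-Q_1)\}\,.
\end{equation}
For two equal colloids, $\Pi_L(m+1)=\Pi_R(N-m)=\max\{0,\Pi_m\}$, with
\begin{equation}\label{Pim}
\Pi_m=(m+1)^2-\left(\tfrac N2-m\right)^2=\tfrac14(N+2)(4m+2-N)\,.
\end{equation}
We recover the escape by pairs and the thresholds of Table~I of \cite{vtt}.

\subsection{Isobaric Length}\label{length}

In a given configuration, the length $L$ of the chain is a sum of independent exponential variables. Their means $\theta_j$ are the factors $1/[P+(k-S_a)^2]$ of (\ref{ZP}), so $\langle L\rangle=\sum_j\theta_j$. We shall also need the most probable length $L^*$. Modes of self-decomposable laws, of which this is an example, were studied in \cite{wolfe,sy}. In our case a short argument suffices.

Assume that there are at least two variables. Let $f$ be the density of $L$, and $f_j$ its convolution with one more exponential density of mean $\theta_j$. The Laplace transform of $f$ is $\prod_j(1+\theta_jz)^{-1}$, from which
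\begin{equation}\label{ident}
Lf(L)=\sum_j\theta_jf_j(L)\,,\qquad \theta_jf_j'=f-f_j\,.
\end{equation}
Set $w_j=1-f_j(L^*)/f(L^*)$. These numbers are positive, since $f_j$ is an average of values of $f$ and $f$ is largest at $L^*$. Differentiating the first identity at $L^*$, where $f'=0$, and using the second gives $\sum_jw_j=1$. The first identity itself gives $L^*=\sum_j\theta_j(1-w_j)$. The difference between mean and mode is thus a weighted average of the $\theta_j$:
\begin{equation}\label{mode}
\min_j\theta_j\leq\langle L\rangle-L^*\leq\max_j\theta_j\,.
\end{equation}
This also holds for a single variable, with $L^*=0$.

\section{Canonical Ensemble}\label{III}

\subsection{Canonical partition function}

The gaps now have fixed lengths $L_a>0$, and the $Q_a$ are any real numbers of sum $N$. For a list of real numbers $\Lambda=(\lambda_0,\dots,\lambda_n)$, let $F_\Lambda$ be the convolution of the functions $e^{-\lambda_jx}$ on $x\geq0$. From (\ref{U}),
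\begin{equation}\label{Zc}
Z_c(\mathbf k)=\frac{1}{(\ell!\,r!)^2}\prod_{a=1}^{K-1}F_{\Lambda_a}(L_a)\,,\qquad
\Lambda_a=\big((k-S_a)^2\big)_{k_a\leq k\leq k_{a+1}}\,.
\end{equation}
The pressure in a gap is $P_\Lambda=F_\Lambda'/F_\Lambda$. Write $\Lambda\oplus\lambda$ for the list with one more entry $\lambda$. Since $(d/dL+\lambda)F_{\Lambda\oplus\lambda}=F_\Lambda$, we have
\begin{equation}\label{contact}
\frac{F_\Lambda}{F_{\Lambda\oplus\lambda}}=P_{\Lambda\oplus\lambda}+\lambda\,,
\end{equation}
a form of the contact theorem used in \cite{tt,vtt}. The pressure has three properties.
\begin{itemize}
\item[(a)] If $n\geq1$, $P_\Lambda(L)$ decreases strictly from $+\infty$ to $-\min\Lambda$ as $L$ goes from $0$ to $\infty$.
\item[(b)] Adding any entry raises it: $P_{\Lambda\oplus\lambda}>P_\Lambda$.
\item[(c)] It is a strictly decreasing function of each entry.
\end{itemize}
To see this, write $F=F_\Lambda$ and $R=F_{\Lambda\oplus\lambda}/F$. Then
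\begin{equation}
R'(L)=e^{-\lambda L}\frac{F(0)}{F(L)}+\int_0^Le^{-\lambda x}\,\frac{F(L-x)}{F(L)}\,\big[P_\Lambda(L-x)-P_\Lambda(L)\big]\,dx\,.
\end{equation}
If $n=0$, the first term is positive and the second vanishes. If $n\geq1$ and $P_\Lambda$ is strictly decreasing, the first vanishes and the second is positive. In both cases $R'>0$, and by (\ref{contact}) $P_{\Lambda\oplus\lambda}$ is strictly decreasing. Induction on $n$ gives the monotonicity in (a), and $R'>0$ for all lists. The limits in (a) follow from $F\sim L^n/n!$ at small $L$, and from the fact that $F$ is an exponential polynomial dominated by $e^{-L\min\Lambda}$ at large $L$. Property (b) is the inequality $R'/R>0$. Finally, $\partial F_\Lambda/\partial\lambda_j=-F_{\Lambda\oplus\lambda_j}$, so that $\partial P_\Lambda/\partial\lambda_j=-R'<0$ with $\lambda=\lambda_j$. This is (c).

\subsection{Helmholtz Free Energy}\label{helm}

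\subsubsection{General results}

The free energy $A=-\ln Z_c$ is the sum of $2\ln(\ell!\,r!)$ and of one term per gap. Fix a gap $a$ and put $\lambda_k=(k-S_a)^2$. For all integers $i\leq j$, let $g(i,j)=-\ln F_{(\lambda_i,\dots,\lambda_j)}(L_a)$, and let $P(i,j)$ be the corresponding pressure. For $i<j$, Eq.~(\ref{contact}) reads
\begin{equation}\label{dg}
g(i+1,j)-g(i,j)=-\ln\rho_-(i,j)\,,\qquad g(i,j)-g(i,j-1)=\ln\rho_+(i,j)\,,
\end{equation}
where $\rho_-=P(i,j)+\lambda_i$ and $\rho_+=P(i,j)+\lambda_j$ are the two contact densities.

Subtracting a constant from all entries of a list adds this constant to the pressure. Hence $\rho_-$ and $\rho_+$ are the pressures of the lists
\begin{equation}
\lambda_{i+q}-\lambda_i=q^2+2q(i-S_a)\quad\text{and}\quad
\lambda_{j-q}-\lambda_j=q^2-2q(j-S_a)\,,\qquad 0\leq q\leq j-i\,.
\end{equation}
When $i$ and $j$ both increase by one, the entries with $q\geq1$ increase in the first list and decrease in the second. Using (c) twice and (b) once,
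\begin{equation}\label{three}
\rho_-(i+1,j+1)<\rho_-(i,j),\qquad
\rho_+(i+1,j+1)>\rho_+(i,j),\qquad
\rho_+(i-1,j)>\rho_+(i,j)\,.
\end{equation}
Arrange the six vectors
\begin{equation}
(1,0),\quad(1,1),\quad(0,1),\quad(-1,0),\quad(-1,-1),\quad(0,-1)
\end{equation}
in a cycle. In view of (\ref{dg}), the inequalities (\ref{three}) state that
\begin{equation}\label{rhombus}
g(z+u+v)-g(z+v)>g(z+u)-g(z)
\end{equation}
for the first three pairs $u,v$ of neighbors in the cycle, provided the four points lie in the half plane $i\leq j$. The other three pairs describe the same rhombi, so (\ref{rhombus}) holds for all six.

We can now compare two arbitrary configurations $\mathbf k$ and $\mathbf k'$. Let $d_a=k_a'-k_a$, with $d_0=d_{K+1}=0$. Suppose that some $d_a$ is positive. Let $I$ be a maximal run of consecutive indices on which $d_a\geq1$, and $\mathbf 1_I$ its indicator vector. If $c$ is the last index of $I$, then $k_c+1\leq k'_c\leq k'_{c+1}\leq k_{c+1}$. If $c$ is the first, then $k'_{c-1}\leq k_{c-1}\leq k_c\leq k'_c-1$. So $\mathbf k+\mathbf 1_I$ and $\mathbf k'-\mathbf 1_I$ are configurations. Each differs from the original one by the transfer of one ion between two compartments. We claim that
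\begin{equation}\label{exchange}
A(\mathbf k+\mathbf 1_I)-A(\mathbf k)\leq A(\mathbf k')-A(\mathbf k'-\mathbf 1_I)\,,
\end{equation}
with equality only if $d_a=1$ on $I$ and $d_a=0$ at the two indices adjacent to $I$.

We check this term by term. For gap $a$, let $z=(k_a,k_{a+1})$ and $z'=(k_a',k_{a+1}')$, and let $u$ be the corresponding pair of components of $\mathbf 1_I$. Nothing changes if $u=0$. Otherwise,
\begin{equation}
z'-u-z=\begin{cases}
(d_a-1)\,(1,0)+(d_{a+1}-1)\,(0,1)&\text{if }u=(1,1),\\
(d_{a+1}-1)\,(1,1)+(d_{a+1}-1-d_a)\,(-1,0)&\text{if }u=(0,1),\\
(d_a-1)\,(1,1)+(d_a-1-d_{a+1})\,(0,-1)&\text{if }u=(1,0).
\end{cases}
\end{equation}
All coefficients are nonnegative, and the vectors that appear are the two neighbors of $u$. Walk from $z$ to $z'-u$ with these steps, taking first those that do not decrease $j-i$. The path and its translate by $u$ then stay in the half plane. Applying (\ref{rhombus}) at each step yields
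\begin{equation}
g(z+u)-g(z)\leq g(z')-g(z'-u)\,,
\end{equation}
strictly unless $z'=z+u$. For the outer terms, the required inequalities are $k_1+1\leq k_1'$ if $1\in I$, and $N-k_K'+1\leq N-k_K$ if $K\in I$. They hold, and they are strict unless the corresponding $d_a$ equals one. This proves (\ref{exchange}) and the condition for equality.

\subsubsection{Optimal ionic configurations}

Three consequences follow, for any number of colloids and any charges.

(i) \emph{There is no metastable configuration: if no transfer of one ion between two compartments lowers $A(\mathbf k)$, then $\mathbf k$ is optimal.}

Indeed, take an optimal $\mathbf k'$ with $\sum_a|k_a'-k_a|$ minimal. If some $d_a>0$, the left side of (\ref{exchange}) is nonnegative. Then $\mathbf k'-\mathbf 1_I$ is optimal and closer to $\mathbf k$, a contradiction. If some $d_a<0$, we apply (\ref{exchange}) with the two configurations interchanged, and find that $\mathbf k'+\mathbf 1_I$ is a closer optimum. Hence $\mathbf k'=\mathbf k$.

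(ii) \emph{Two optimal configurations differ by at most one unit in each $k_a$ and in each $n_a$.}

For two optima, (\ref{exchange}) must be an equality for every run on which $d$ is positive, and likewise, after interchange, for every run on which it is negative. So $d_a\in\{-1,0,1\}$, and the values $1$ and $-1$ are never adjacent.

(iii) \emph{Let one length $L_b$ grow from $0$ to $\infty$, the others being fixed. The optimal $n_b$ is a nondecreasing step function which starts from zero and jumps by one unit only.}

The weights (\ref{Zc}) are exponential polynomials in $L_b$ with real exponents. Any two of them are identical or cross finitely many times, so the set of optima is piecewise constant. As $L_b\to0$, only the weights with $n_b=0$ stay away from zero. Now let $\mathbf k$ be optimal just below some value of $L_b$, and $\mathbf k'$ just above. Both are optimal at that value, so $|n_b'-n_b|\leq1$ by (ii). The ratio $Z_c(\mathbf k')/Z_c(\mathbf k)$ has a nonnegative derivative there, which means that $P_{\Lambda_b'}\geq P_{\Lambda_b}$. If $n_b'=n_b-1$, then (ii) forces $(d_b,d_{b+1})$ to be $(1,0)$ or $(0,-1)$. The list $\Lambda'_b$ is then $\Lambda_b$ with one entry removed, and property (b) gives a contradiction. Hence $n_b'-n_b$ is $0$ or $1$. Away from the crossing points the roles of $\mathbf k$ and $\mathbf k'$ can be interchanged, so all optima share the same $n_b$.

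Consider in particular a mirror symmetric chain with an even number of colloids, and vary the central gap. By (iii), $N-n_b$ is odd on every second step, and the symmetry is then broken. By (ii), applied to an optimum and its image, mirror compartments never differ by more than one ion.

\subsection{Canonical Pressure and Transitions for Two Colloids}

For $K=2$ we denote a configuration by $(\ell,r)$, and its pressure by $P_{\ell,r}(L)$. If $\ell+r<N$, Eqs.~(\ref{Zc}) and (\ref{contact}) give
\begin{equation}\label{ratios}
X_{\ell,r}\equiv\frac{Z_c(\ell+1,r)}{Z_c(\ell,r)}=\frac{P_{\ell,r}+(Q_1-\ell)^2}{(\ell+1)^2}\,,\qquad
Y_{\ell,r}\equiv\frac{Z_c(\ell,r+1)}{Z_c(\ell,r)}=\frac{P_{\ell,r}+(Q_2-r)^2}{(r+1)^2}\,.
\end{equation}

\subsubsection{Equal colloids}

Let $Q_1=Q_2=N/2$. By (ii), every optimum has $|\ell-r|\leq1$. Up to reflection, the only candidate with $s$ ions outside is thus $(m,s-m)$, where $m=\lfloor s/2\rfloor$. Call its weight $Z_s$ and its pressure $P_s$. From (\ref{ratios}) and (\ref{Pim}),
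\begin{equation}\label{Zs}
\frac{Z_{s+1}}{Z_s}=1+\frac{P_s(L)-\Pi_m}{(m+1)^2}\,,\qquad 0\leq s<N\,.
\end{equation}
By (a), $P_s$ decreases from $+\infty$ to $0$ if $N$ is even, and to $-1/4$ if $N$ is odd. Let
\begin{equation}
m_0=\left\lfloor\frac{N+2}{4}\right\rfloor.
\end{equation}
For $m<m_0$ we have $\Pi_m\leq0$, and $\Pi_m\leq-3/4$ if $N$ is odd. Then $Z_{s+1}>Z_s$ for all $L$, and $s$ is never optimal. For $m\geq m_0$ we have $\Pi_m\geq(N+2)/4$, and the equation
\begin{equation}\label{Ls}
P_s(L^*_s)=\Pi_{\lfloor s/2\rfloor}\,,\qquad 2m_0\leq s\leq N-1\,,
\end{equation}
has exactly one root. By (b), $P_{s+1}<P_s$, while $\Pi_m$ increases with $m$. The roots are therefore strictly ordered:
\begin{equation}
L^*_{2m_0}>L^*_{2m_0+1}>\dots>L^*_{N-1}>L^*_N\equiv0\,.
\end{equation}
Since $Z_{s+1}>Z_s$ exactly when $L<L^*_s$, the cascade is completely determined.

\emph{For every $N$ there are exactly $N-2m_0$ canonical transitions, located at the roots of (\ref{Ls}). One ion leaves at each of them, and the optimal configurations are those of Table~\ref{tab}.}

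\begin{table}[h]
\caption{Optimal canonical configurations for two equal colloids. The index $m\geq m_0$ runs as long as $\ell+r\leq N$.}
\label{tab}
\begin{tabular}{|c|c|c|}
\hline
Separation & Optimal $(\ell,r)$ & Left/right symmetry\\
\hline
$L>L^*_{2m_0}$ & $(m_0,m_0)$ & preserved\\
$L^*_{2m+1}<L<L^*_{2m}$ & $(m,m+1)$ and $(m+1,m)$ & broken\\
$L^*_{2m+2}<L<L^*_{2m+1}$ & $(m+1,m+1)$ & preserved\\
\hline
\end{tabular}
\end{table}

Each pair transition found in \cite{vtt} at a positive pressure thus splits in two. Under compression the pressure rises to $\Pi_m$, drops as one ion escapes, rises to $\Pi_m$ again, and drops as its partner follows. The peaks of this sawtooth are exactly the isobaric thresholds. For $N=4$ their height is $\Pi_1=3$, which accounts for the bound observed in \cite{vtt}.

The isobaric density of the length in configuration $s$ is proportional to $e^{-PL}Z_s(L)$. Equation (\ref{Ls}) therefore says that $L_s^*$ is the most probable isobaric length at $P=\Pi_m$. The means of Sec.~\ref{length} are here $\theta_k=1/[\Pi_m+(k-N/2)^2]$. The smallest is $\theta_m=1/(m+1)^2$, and none exceeds $1/\Pi_m$. From (\ref{mode}),
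\begin{equation}\label{bounds}
L^*_s=\sum_{k=m}^{N-s+m}\frac{1}{\Pi_m+(k-N/2)^2}-\eta_s\,,\qquad
\frac{1}{(m+1)^2}\leq\eta_s\leq\frac1{\Pi_m}\,.
\end{equation}
For example, $N=4$ has $Z_4=1/16$, $Z_3=(1-e^{-L})/4$ and $Z_2=1-(1+L)e^{-L}$. The symmetry is broken between $L^*_3=\ln(4/3)$ and the positive root $L^*_2$ of $3(e^L-1)=4L$, which (\ref{bounds}) places in $[1/2,7/12]$.

The sign of the force along the cascade can also be settled. For even $N$, $P_s>0$ when $s<N$ and $P_N=0$, so the colloids never attract. For odd $N$, $P_N=-1/4$. When $s<N$ the list contains $1/4$ twice, so $P_s\geq1/L-1/4$ by (b). Moreover $\Pi_{m_0}\geq3/4$, and (\ref{bounds}) gives
\begin{equation}
L^*_{2m_0}<\sum_{j\in\mathbb Z+1/2}\frac{1}{3/4+j^2}=\frac{2\pi}{\sqrt3}\tanh\frac{\pi\sqrt3}{2}<4\,.
\end{equation}
All intermediate steps are thus repulsive. For odd $N$, attraction occurs exactly for $L<L^*_{N-1}=4/(N+1)^2$ and beyond the unique zero of $P_{2m_0}$.

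\subsubsection{Unequal colloids}

By (i), only six moves have to be tested. The configuration $(\ell,r)$ is optimal if and only if
\begin{equation}\label{six}
\max\{X_{\ell,r},Y_{\ell,r}\}\leq1\,,\qquad
X_{\ell-1,r}\geq\max\{1,Y_{\ell-1,r}\}\,,\qquad
Y_{\ell,r-1}\geq\max\{1,X_{\ell,r-1}\}\,.
\end{equation}
The three conditions are omitted when $\ell+r=N$, $\ell=0$ and $r=0$, respectively. Each of the six inequalities is affine in a single pressure, which is monotonic in $L$. Hence each configuration is optimal on an interval of separations, possibly empty.

The two ensembles can now select different sequences. Take $N=3$ and put $w=P_{0,1}+Q_1^2$. The weights of $(0,1)$, $(1,1)$ and $(0,2)$ are in the ratio
\begin{equation}
1\ :\ w\ :\ 1-Q_1+w/4\,.
\end{equation}
They coincide for $Q_1=1/4$, at the separation where $w=1$. There $P_{0,0}>P_{0,1}>0$ and $Q_2>1>Q_1$, so $(0,1)$ satisfies (\ref{six}). All three configurations are then optimal, and by (ii) there is no other optimum. By continuity only these three compete for nearby values of $Q_1$ and $L$. For $Q_1$ slightly below $1/4$, compression produces
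\begin{equation}
(0,1)\to(0,2)\quad\text{at }w=4Q_1\,,\qquad (0,2)\to(1,1)\quad\text{at }w=\tfrac43(1-Q_1)\,.
\end{equation}
In the second transition an ion passes from one half line to the other. The configuration $(1,1)$ is never optimal at fixed $P>0$, since by (\ref{PiL}) this would require $1-Q_1^2\leq P\leq4Q_1-Q_1^2$.

\subsection{Large Number of Counterions}

We return to equal colloids, and ask whether the asymmetric windows become negligible as $N$ grows. Their widths are $W_m=L^*_{2m}-L^*_{2m+1}$. We show that
\begin{equation}\label{width}
(m+1)^2\,W_m\to1\quad\text{as }N\to\infty\,,\quad\text{uniformly for }m_0\leq m\leq\frac{N-1}{2}\,.
\end{equation}
Put $\theta=1/(m+1)^2$ and $\nu=N-2m$. By passing to subsequences, it suffices to treat the cases $\nu/N\to0$ and $\nu\to\infty$.

Suppose first that $\nu/N\to0$. Equation (\ref{bounds}) gives $W_m=\theta+\eta_{2m+1}-\eta_{2m}$; this includes $\nu=1$, with $\eta_N=\theta$. Both $\eta$ lie in $[\theta,1/\Pi_m]$, and $\theta\,\Pi_m=1-\theta\nu^2/4\to1$. Thus $W_m/\theta\to1$.

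Suppose now that $\nu\to\infty$. Let $f$ be the isobaric density of the length for $s=2m$ at $P=\Pi_m$. The length for $s=2m+1$ lacks one exponential variable of mean $\theta$, so its density is $f+\theta f'$, as in (\ref{ident}). The two modes obey $f'(L^*_{2m})=0$ and $f'(L^*_{2m+1})=-\theta f''(L^*_{2m+1})$. By the mean value theorem,
\begin{equation}\label{mvt}
W_m\,f''(\xi)=\theta\,f''(L^*_{2m+1})
\end{equation}
for some $\xi$ between them. Let $\sigma^2=\sum_k\theta_k^2$ be the variance of $f$, and $\epsilon=\max_k\theta_k/\sigma$. Both $\nu$ and $\Pi_m\geq(N+2)/4$ diverge. So does the number of indices with $(k-N/2)^2\leq\Pi_m$, and each of these has $\theta_k\geq\frac12\max_j\theta_j$. Therefore $\epsilon\to0$, and the characteristic function $\chi(\omega)$ of $(L-\langle L\rangle)/\sigma$ tends to $e^{-\omega^2/2}$. By concavity of the logarithm, for $\epsilon\leq1/2$,
\begin{equation}
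|\chi(\omega)|=\prod_k\left(1+\frac{\theta_k^2\omega^2}{\sigma^2}\right)^{-1/2}
\leq\left(1+\epsilon^2\omega^2\right)^{-1/(2\epsilon^2)}\leq\left(1+\frac{\omega^2}{4}\right)^{-2}.
\end{equation}
This bound remains integrable after multiplication by $\omega^2$. By Fourier inversion and dominated convergence, $\sigma^3f''(\langle L\rangle+\sigma x)$ tends to the second derivative of the standard Gaussian density, uniformly in $x$. By (\ref{mode}), both modes are within $2\epsilon\sigma$ of $\langle L\rangle$. The two values of $\sigma^3f''$ in (\ref{mvt}) thus tend to $-1/\sqrt{2\pi}$, which completes the proof of (\ref{width}).

It remains to locate the windows. Let $m/N\to\mu\in(1/4,1/2)$, and define $\varphi\in(0,\pi/2)$ by $2\mu=1/(1+\sin\varphi)$. Then $\frac12-\mu=\mu\sin\varphi$ and $\Pi_m/N^2\to\mu^2\cos^2\varphi$. In (\ref{bounds}), $N\eta_s\to0$ and the sum becomes an integral:
\begin{equation}\label{y}
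NL^*_s\to\int_{-\mu\sin\varphi}^{\mu\sin\varphi}\frac{dx}{\mu^2\cos^2\varphi+x^2}
=\frac{4\varphi\,(1+\sin\varphi)}{\cos\varphi}\equiv y(\varphi)\,.
\end{equation}
The function $y$ increases from $0$ to $\infty$. Since the $L^*_s$ are ordered, the optimal fraction of outer ions at $L=y(\varphi)/N$ tends to $1/(1+\sin\varphi)$.

Let $\mathcal B_N$ be the set of separations at which the symmetry is broken, and denote length by $|\cdot|$. Summing (\ref{width}) from $m\sim\mu N$ to $m\sim N/2$ gives $(1/\mu-2)/N$ at leading order. For the whole set the sum starts at $m_0\sim N/4$. We obtain
\begin{equation}\label{measure}
\lim_{N\to\infty}N\,\Big|\mathcal B_N\cap\big(0,y(\varphi)/N\big)\Big|=2\sin\varphi\,,\qquad
\lim_{N\to\infty}N\,|\mathcal B_N|=2\,.
\end{equation}
The evaporation itself takes place on the scale $1/N$. The asymmetric optima therefore occupy a finite fraction $2\sin\varphi/y(\varphi)$ of the separations below $y(\varphi)/N$, however large $N$ is. This fraction tends to one half as $\varphi\to0$.

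\section{Conclusion}

We have determined how counterions are best distributed along a one-dimensional chain of colloids. At fixed positive pressure and for like charges, the problem separates into one choice per ion. Each ion keeps its home gap until the pressure reaches a root of an explicit polynomial. This extends the cascade of \cite{vtt} from two equal colloids to arbitrary chains.

At fixed positions the problem does not separate, but the free energy obeys the exchange inequality (\ref{exchange}) whatever the charges. There are consequently no metastable configurations, and a gap never gains or loses two ions at once. The escape by pairs is thus specific to the isobaric ensemble. For two equal colloids, each pair transition becomes a window of broken symmetry. The two ends of the window are most probable isobaric lengths at the threshold pressure, and its width is asymptotic to $1/(m+1)^2$. For unequal colloids, the canonical cascade can visit configurations that the isobaric one avoids.

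All the arguments rely on having a single species of mobile ions. We have not treated added salt or mixtures of valences.

\end{document}
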